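\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{\textbf{Curvature rigidity of anti-quasi-Sasakian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
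\maketitle

\begin{abstract}
Di Pinto and Dileo proved that an anti-quasi-Sasakian (aqS) manifold with $\xi$-sectional curvature $1$ is transversely hyperk\"ahler. For structures of maximal rank we obtain this conclusion, and the parallelism of the canonical torsion, whenever the Jacobi operator of $\xi$ has constant eigenvalues. In the compact case it is enough that $\Ric(\xi,\xi)$, or the scalar curvature, be constant. The rank assumption is optimal: by the Nash-Moser theorem, every admissible nonzero spectrum containing $0$ occurs on a compact aqS manifold whose canonical torsion is not parallel. In arbitrary rank we show that Einstein, locally symmetric and conformally flat aqS manifolds are cok\"ahler, we determine the local structure of the $\eta$-Einstein ones, and we give a sharp bound for the $\xi$-sectional curvatures of complete aqS manifolds.
\end{abstract}

{\noindent\small\textbf{MSC (2020):} Primary: 53C15, 53C25, 53D15. Secondary: 53C26, 53C55, 58C15.
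\smallskip

\noindent\textbf{Keywords and phrases:} anti-quasi-Sasakian manifold, Jacobi operator, hyperk\"ahler structure, holomorphic $2$-form, $\eta$-Einstein, parallel torsion, Nash-Moser theorem.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Anti-quasi-Sasakian (aqS) manifolds were defined by D. Di Pinto and G. Dileo in \cite{DD} and studied further in \cite{Dacko,DP}. Such a manifold $(M,\f,\xi,\eta,g)$ fibers locally over a K\"ahler manifold, and $d\eta$ is the pullback of the real part of a closed holomorphic $2$-form. This form is encoded by $\psi=-\nabla\xi$. The $\xi$-sectional curvatures are the values of the quadratic form of the Jacobi operator $\ell=R(\cdot,\xi)\xi=-\psi^2$ on $\D=\ker\eta$, and the structure has maximal rank when $\ell$ is invertible.

Our starting point is the rigidity theorem \cite[Theorem 4.7]{DD}: if $\ell=I$, then $\f$ belongs to a quaternionic triple formed by two aqS structures and a Sasakian one, so that $M$ is transversely hyperk\"ahler. From it Di Pinto and Dileo deduce that aqS manifolds of constant curvature are flat and cok\"ahler. They also construct a canonical connection $\bar\nabla$, whose torsion is parallel exactly when $\bar\nabla\psi=0$. Assuming $\bar\nabla\psi=0$, they show that $\ell$ has constant eigenvalues, that $\ker\ell$ splits off locally as a K\"ahler factor, and that $M$ is not locally symmetric unless it is cok\"ahler.

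It is then natural to ask which constant spectra of $\ell$ force $\bar\nabla\psi=0$. We give a complete answer: \emph{a nonzero spectrum does so if and only if it does not contain $0$, and the answer is the same for local structures and for compact manifolds.}

The positive half is Theorem \ref{Thm:main}. In maximal rank, $\ell$ has constant eigenvalues if and only if $\bar\nabla\psi=0$, and if and only if $\f$ belongs to a quaternionic triple formed by two aqS structures and a quasi-Sasakian one. On a compact manifold one scalar condition suffices: the constancy of $\Ric(\xi,\xi)$, or that of the scalar curvature. As an application we classify the homogeneous aqS manifolds of maximal rank (Theorem \ref{Thm:homogeneous}). The compact case and the case of nilpotent Lie groups are due to Di Pinto \cite{DP}.

The negative half is Theorem \ref{Thm:examples}. It rests on the construction of a compact K\"ahler threefold with a holomorphic $2$-form of constant length which is not parallel. By contrast, on a compact K\"ahler manifold harmonic $1$-forms of constant length are parallel (P.-A. Nagy \cite{Nagy}), and so are holomorphic forms when the metric is formal (J.-F. Grosjean and P.-A. Nagy \cite{GN}). The equation we have to solve is fully nonlinear and nowhere elliptic, but its linearization satisfies H\"ormander's condition.

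The last section needs no assumption on the rank. We replace constant curvature in \cite[Theorem 4.16]{DD} by the vanishing of the Cotton tensor (Theorem \ref{Thm:Cotton}), which also removes the hypothesis $\bar\nabla\psi=0$ from the result on local symmetry. We then describe the $\eta$-Einstein aqS manifolds (Theorem \ref{Thm:eta}), without the transverse Einstein condition of \cite[Theorem 4.12]{DD}. Lastly, we prove that a complete aqS manifold with $\Ric\ge-2g$ satisfies $\ell\le I$, and that equality at a single point forces $\ell=I$ everywhere (Theorem \ref{Thm:Schwarz}).

\section{The transverse geometry of aqS manifolds}
\subsection{Review of anti-quasi-Sasakian structures}\label{Sec:review}

All manifolds are smooth, connected and without boundary. The facts in this subsection are taken from \cite{DD}. An almost contact metric manifold $(M^{2m+1},\f,\xi,\eta,g)$, $m\ge1$, with fundamental form $\Phi=g(\cdot,\f\cdot)$, is \emph{anti-quasi-Sasakian} if
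$$d\Phi=0,\qquad N_\f:=[\f,\f]+d\eta\otimes\xi=2d\eta\otimes\xi .$$
Then $\xi$ is Killing, and the skew-symmetric operator $\psi=-\nabla\xi$ satisfies
$$\psi\xi=0,\qquad \psi\f=-\f\psi,\qquad d\eta=2\Psi,\quad\text{where }\Psi=g(\cdot,\psi\cdot).$$
The manifold is cok\"ahler if and only if $\psi=0$. We regard $\ell=R(\cdot,\xi)\xi=-\psi^2\ge0$ as an endomorphism of $\D$. Its nonzero eigenvalues have multiplicities divisible by $4$. The structure has \emph{rank} $4p+1$ if $\ell$ has rank $4p$, and \emph{maximal rank} if $\ell$ is everywhere invertible.

The tensors $\f,g,\psi$ project to the local leaf spaces $B$ of $\xi$, where $(\f,g)$ gives a K\"ahler structure $(J,g)$. We use the same symbol for a basic tensor and its projection. A transversely K\"ahler almost contact metric structure is aqS if $d\eta$ is $\f$-anti-invariant, and quasi-Sasakian if $d\eta$ is $\f$-invariant. Every closed, integral, $J$-anti-invariant real $2$-form on a K\"ahler manifold is the curvature $d\eta$ of an aqS structure on a circle bundle over it \cite[Theorem 2.11]{DD}.

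Let $Q,s$ and $Q^T,s^T$ be the Ricci operators and scalar curvatures of $M$ and $B$, and put $r=\Ric(\xi,\xi)$. By \cite[Proposition 4.10]{DD},
\begin{equation}\label{eq:Ric}
r=\tr\ell=|\psi|^2,\qquad Q\xi=r\xi,\qquad Q^T=Q|_\D+2\ell,\qquad s=s^T-r .
\end{equation}

The \emph{canonical connection}
$$\bar\nabla_XY=\nabla_XY+\eta(X)\psi Y+\eta(Y)\psi X+g(X,\psi Y)\xi$$
preserves the structure and has torsion $d\eta\otimes\xi$. Let $D$ be the Levi-Civita connection of $B$. For basic horizontal fields $X,Y$, the field $\bar\nabla_XY$ is the horizontal lift of $D_XY$, and $\bar\nabla_\xi Y=0$. Hence $\bar\nabla\psi=0$ is equivalent to $D\psi=0$. In that case $M$ is locally the product of a K\"ahler manifold tangent to $\ker\ell$ and an aqS manifold tangent to $\langle\xi\rangle\oplus\Img\psi$ \cite[Theorem 5.2]{DD}.

\subsection{A Bochner formula}

We write $\Delta=\tr D^2$. The orbits of $\xi$ are geodesics, so the Laplacian of a basic function and the divergence of a basic horizontal field are the same on $M$ and on $B$. The form
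$$\sigma=\Psi+i\,g(\cdot,J\psi\,\cdot)$$
has type $(2,0)$ on $B$. Separating types in $d\Psi=0$ shows that $\sigma$ is closed and holomorphic. The next lemma is the classical Bochner calculus for such a form.

\begin{lemma}\label{Lemma:Bochner}
On every aqS manifold:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $D_{JX}\psi=-JD_X\psi$;
\item $\Delta\psi=Q^T\psi+\psi Q^T$;
\item $\operatorname{div}\ell=\frac14dr$ on $B$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:Bochner}
\tfrac12\Delta r=|D\psi|^2+2\tr(Q^T\ell)=|D\psi|^2+2\tr(Q\ell)+4\tr\ell^2 .
\end{equation}
\end{lemma}
\begin{proof}
Identity (i) is the real part of $D_{JX}\sigma=iD_X\sigma$ (cf.\ \cite[Lemma 4.4]{DD}). Let $e_1,\dots,e_{2m}$ be an orthonormal frame of $B$. The Ricci identity and (i) give
$$\sum_i[R^T(e_i,Je_i),\psi]=2\sum_iD^2_{e_i,Je_i}\psi=-2J\Delta\psi .$$
Since $\sum_iR^T(e_i,Je_i)=-2JQ^T$ and $\psi J=-J\psi$, we get (ii), and hence \eqref{eq:Bochner}.

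By (i), $(D_{JX}\psi)JX=-(D_X\psi)X$, so $\Psi$ is coclosed. Summing over repeated indices, we have $\ell_{ij}=\Psi_{ik}\Psi_{jk}$ and $D_i\ell_{ij}=\Psi_{ik}D_i\Psi_{jk}$. Contracting $D_i\Psi_{jk}+D_j\Psi_{ki}+D_k\Psi_{ij}=0$ with $\Psi_{ik}$ yields $2\Psi_{ik}D_i\Psi_{jk}=\frac12D_jr$, which is (iii).
\end{proof}

\begin{lemma}\label{Lemma:potential}
Let $M^{4n+1}$ be an aqS manifold of maximal rank and let $f=\frac14\log\det\ell$. Then $\Ric^T$ is the $J$-invariant part of $\Hess f$. Consequently
\begin{equation}\label{eq:f}
s^T=\Delta f,\qquad \tfrac12\Delta r=|D\psi|^2+2\tr(\ell\Hess f).
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda_1^2,\dots,\lambda_n^2$, each counted four times, be the eigenvalues of $\ell$ at a point. In a suitable unitary coframe, $\sigma$ is a universal multiple of $\sum_a\lambda_a\theta^{2a-1}\wedge\theta^{2a}$. Thus $|\sigma^n|^2$ is a constant multiple of $e^f$. Since $\sigma^n$ is a holomorphic volume form, in holomorphic coordinates
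$$\Ric^T_{a\bar b}=-\partial_a\partial_{\bar b}\log\det(g_{c\bar d})=\partial_a\partial_{\bar b}\log|\sigma^n|^2=\partial_a\partial_{\bar b}f .$$
As $\ell$ commutes with $J$, \eqref{eq:f} follows from \eqref{eq:Bochner}.
\end{proof}

\section{AqS manifolds of maximal rank}
\subsection{Jacobi operators with constant eigenvalues}

Following \cite{DD}, an \emph{$Sp(n)$-almost contact metric structure} is a triple of almost contact metric structures $(\f_i,\xi,\eta,g)$ with $\f_i\f_j=\f_k=-\f_j\f_i$ for cyclic $(i,j,k)$.

\begin{theorem}\label{Thm:main}
For an aqS manifold $(M^{4n+1},\f,\xi,\eta,g)$ of maximal rank, the following conditions are equivalent:
\begin{enumerate}[label=(\alph*),noitemsep]
\item the eigenvalues of $\ell$ are constant;
\item $\Ric(\xi,\xi)$ is constant and $\det\ell$ attains its minimum;
\item $\bar\nabla\psi=0$;
\item there is an $Sp(n)$-almost contact metric structure $(\f_i,\xi,\eta,g)$ with $\f_2=\f$, such that $\f_1,\f_2$ are aqS and $\f_3$ is quasi-Sasakian;
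\item locally, $B$ is a product of hyperk\"ahler manifolds $(B_a,J^a_1,J^a_2,J^a_3)$, with $J=\bigoplus_aJ_2^a$ and $\psi=\bigoplus_a\lambda_aJ^a_3$ for some constants $\lambda_a>0$.
\end{enumerate}
If $M$ is compact, they are also equivalent to each of the following:
\begin{enumerate}[label=(\alph*),noitemsep,start=6]
\item $\Ric(\xi,\xi)$ is constant;
\item the scalar curvature is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (e)$\Rightarrow$(a)$\Rightarrow$(b). Assume (b). By \eqref{eq:f},
\begin{equation}\label{eq:super}
\tr(\ell\Hess f)=-\tfrac12|D\psi|^2\le0 .
\end{equation}
The operator on the left is elliptic on each local leaf space, because $\ell>0$. By Hopf's strong maximum principle, the nonempty closed subset of $M$ where $f$ is minimal is open. Hence $f$ is constant, and \eqref{eq:super} gives (c).

Assume (c). Define $\f_3=\ell^{-1/2}\psi$ on $\D$, $\f_3\xi=0$, and $\f_1=\f\f_3$. Together with $\f_2=\f$, these tensors satisfy the quaternionic identities and project to parallel orthogonal complex structures $J_1,J_2,J_3$. So the three structures are transversely K\"ahler. Since $\psi$ anticommutes with $\f_1$ and commutes with $\f_3$, the form $d\eta$ is $\f_1$-anti-invariant and $\f_3$-invariant. This proves (d). The eigendistributions of $\ell$ on $B$ are parallel and preserved by the $J_i$, so the local de Rham theorem gives (e).

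Assume (d). The two aqS structures have the same operator $\psi=-\nabla\xi$. Every derivative $D_X\psi$ anticommutes with $J_2$. By Lemma \ref{Lemma:Bochner}(i) applied to $\f_1$, we have $D_{J_1X}\psi=-J_1D_X\psi$, and the right hand side commutes with $J_2$. Therefore $D_{J_1X}\psi=0$ for all $X$, which is (c).

Under (e) we have $s^T=0$, so $s=-r$ is constant and (f), (g) hold. Now let $M$ be compact. Then (f) implies (b). Assume (g). By Lemma \ref{Lemma:Bochner}(iii) and the divergence theorem on $M$,
$$\int_M\tr(\ell\Hess f)=-\frac14\int_Mg(dr,df)=\frac14\int_Mr\,\Delta f=\frac14\int_M(\Delta f)^2,$$
where the last equality uses $r=\Delta f-s$. Integrating \eqref{eq:f}, we obtain
$$0=\int_M\Big(|D\psi|^2+\frac12(\Delta f)^2\Big),$$
and (c) follows.
\end{proof}

When $\ell=I$ we have $\f_3=\psi$, so the third structure is Sasakian, as in \cite[Theorem 4.7]{DD}. Above dimension $5$, the constancy of the $\xi$-sectional curvature need only be assumed pointwise.

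\begin{proposition}
Let $M$ be an aqS manifold with $\dim M>5$. If $\ell=hI$ for a function $h$, then $h$ is constant.
\end{proposition}
\begin{proof}
Differentiating $\psi^2=-hI$ along $X$ and $JX$, and using Lemma \ref{Lemma:Bochner}(i), we find
$$(D_X\psi)\psi+\psi D_X\psi=-dh(X)I,\qquad (D_X\psi)\psi-\psi D_X\psi=-dh(JX)J .$$
Adding and multiplying on the right by $\psi$ gives $2hD_X\psi=dh(X)\psi+dh(JX)J\psi$, that is, $hD\sigma=\partial h\otimes\sigma$. Since $d\sigma=0$, we get $\partial h\wedge\sigma=0$. Where $h>0$, the form $\sigma$ is nondegenerate in complex dimension greater than $2$, so $dh=0$. At the other points $h$ is minimal, and again $dh=0$.
\end{proof}

This fails in dimension $5$, by \cite[Example 4.15]{DD}. We also note that (f) does not imply (a) locally.

\begin{example}
On $\C^{2n}$, $n\ge2$, take $\sigma=\sum_jdz_{2j-1}\wedge dz_{2j}$, $t=|z|^2$, and the K\"ahler metric $g_{i\bar j}=a(t)\delta_{ij}+a'(t)\bar z_iz_j$. Put $b=a+ta'$. Up to a common constant factor, the eigenvalues of $\ell$ are $1/(ab)$ and $1/a^2$, with multiplicities $4$ and $4n-4$. Solve the ordinary differential equation $b=a/(na^2-n+1)$ with $a(1)=2$. Near the unit sphere $a$ and $b$ are positive, $a'\ne0$, and $1/(ab)+(n-1)/a^2=n$. So $r$ is constant, while the eigenvalues are not. We do not know whether a complete example of maximal rank exists.
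\end{example}

\subsection{Homogeneous manifolds}

The \emph{weighted Heisenberg group} $H_\lambda$ of \cite[Section 3.2]{DD} is the simply connected Lie group with a left invariant orthonormal frame $\xi,\tau_a,\f_1\tau_a,\f_2\tau_a,\f_3\tau_a$ ($a=1,\dots,n$) whose nonzero brackets are
\begin{equation}\label{eq:Heis}
[\tau_a,\f_3\tau_a]=[\f_1\tau_a,\f_2\tau_a]=2\lambda_a\xi .
\end{equation}
We equip it with the aqS structure $\f_2$. An aqS manifold is \emph{homogeneous} if a Lie group acts on it transitively, preserving the structure.

\begin{theorem}\label{Thm:homogeneous}
The homogeneous aqS manifolds of maximal rank are exactly the groups $H_\lambda$ with all $\lambda_a>0$ and their quotients by discrete subgroups of the center.
\end{theorem}
\begin{proof}
These manifolds are Lie groups with left invariant structures of maximal rank. Conversely, let $M$ be homogeneous of maximal rank. Then Theorem \ref{Thm:main}(a) holds. Homogeneous contact manifolds are regular \cite{BW}, so $M/\xi$ is a homogeneous Ricci-flat manifold, hence flat \cite{AK}. Therefore $\bar\nabla$ is flat, and the universal cover $\tilde M$ has a $\bar\nabla$-parallel orthonormal frame $\xi,\tau_a,\f_i\tau_a$ with $\ell\tau_a=\lambda_a^2\tau_a$. The torsion being $d\eta\otimes\xi$, its brackets are \eqref{eq:Heis}. By completeness, $\tilde M=H_\lambda$.

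A deck transformation $\gamma$ commutes with a connected transitive group $G$ of automorphisms of $\tilde M$. The isometry it induces on $\tilde M/\xi=\R^{4n}$ thus has constant displacement, so it is the translation by a vector $v$. Let $X$ be a fundamental field of $G$. Its projection $\bar X$ is affine and invariant under this translation, hence constant along lines parallel to $v$. The function $\eta(X)$ is basic and $\gamma$-invariant, with differential $-2\Psi(\bar X,\cdot)$, and $\Psi$ has constant coefficients. Integrating from $x$ to $x+v$ gives $\Psi(\bar X_x,v)=0$. The vectors $\bar X_x$ span $\R^{4n}$, so $v=0$. Then $\gamma$ preserves $\eta$ and each orbit of $\xi$, and it is a central translation.
\end{proof}

\section{Compact examples of lower rank}

We now show that, in every rank other than the minimal and the maximal one, neither (a) nor (f) of Theorem \ref{Thm:main} implies (c).

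\begin{theorem}\label{Thm:examples}
Let $p,q\ge1$ and $\lambda_1,\dots,\lambda_p>0$. There is a compact aqS manifold of dimension $4p+2q+1$ such that:
\begin{enumerate}[label=(\roman*),noitemsep]
\item at every point the eigenvalues of $\ell$ are $\lambda_1^2,\dots,\lambda_p^2$, each counted four times, and $0$, counted $2q$ times;
\item $\langle\xi\rangle\oplus\Img\psi$ is not integrable on any nonempty open set.
\end{enumerate}
In particular, $\bar\nabla\psi\neq0$ on a dense open set.
\end{theorem}

We use the Nash-Moser theorem in the following form \cite[Theorem III.1.1.1]{Hamilton}. Let $F$ be a smooth tame map from an open set of a tame Fr\'echet space to a tame Fr\'echet space. If its derivative is invertible at every point, and the inverses form a smooth tame family, then $F$ is locally invertible with smooth inverse. We also use that nonlinear differential operators on a compact manifold are smooth tame, and that the family of inverses of a smooth tame family of linear maps is smooth tame as soon as it is continuous and tame \cite[II.2.2 and Theorem II.3.1.1]{Hamilton}.

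\subsection{Tame inverses for sums of squares}

Let $Z$ be a compact Riemannian manifold. For a tuple $X=(X_0,\dots,X_N)$ of real vector fields, set
$$L_Xv=\sum_{j=1}^NX_j^2v+X_0v,\qquad \hat L_Xv=L_Xv+\int_Zv .$$
We denote by $\|\cdot\|_k$ the $L^2$ Sobolev norms and by $|\cdot|_k$ the $C^k$ norms. Vector fields are \emph{bracket generating} if, together with their iterated brackets, they span every tangent space.

\begin{lemma}\label{Lemma:tame}
Suppose that $X^\circ_1,\dots,X^\circ_N$ are bracket generating. For $X$ in a $C^\infty$-neighborhood of $X^\circ$, the operator $\hat L_X$ is bijective on $C^\infty(Z)$, and $(X,h)\mapsto\hat L_X^{-1}h$ is smooth tame.
\end{lemma}
\begin{proof}
All constants below are uniform for $X$ in a neighborhood of $X^\circ$ which does not depend on $k$. Put $E(v)=\|v\|_0+\sum_{j\ge1}\|X_jv\|_0$.

\emph{Step 1.} There is $\delta>0$ such that
\begin{equation}\label{eq:sub}
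\|v\|_\delta\le CE(v).
\end{equation}
This is H\"ormander's estimate \cite{Hormander}. We recall Kohn's proof \cite{Kohn} in order to check its uniformity. Suppose that a field $W$ satisfies $\|Wv\|_{\delta-1}\le CE(v)$ with $0<\delta\le1$, as $X_1,\dots,X_N$ do for $\delta=1$. For $j\ge1$, the operator $T=(1-\Delta)^{\delta/2-1}[X_j,W]$ has order $\delta-1\le0$, and so have $X_j^*T+TX_j$ and $W^*T+TW$. Hence
\begin{align*}
\|[X_j,W]v\|^2_{\delta/2-1}&=\langle Wv,X_j^*Tv\rangle-\langle X_jv,W^*Tv\rangle\\
&\le\|Wv\|_{\delta-1}\|X_j^*Tv\|_{1-\delta}+\|X_jv\|_0\|W^*Tv\|_0\le CE(v)^2,
\end{align*}
where $C$ involves only finitely many derivatives of the fields. A fixed finite list of iterated brackets spans $TZ$ for all $X$ near $X^\circ$. Induction on their length gives \eqref{eq:sub}.

\emph{Step 2.} For every integer $k\ge1$,
\begin{equation}\label{eq:tame}
\|v\|_k\le C_k\big(\|L_Xv\|_k+(1+|X|_{k+2})\|v\|_0\big).
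\end{equation}
Indeed, integration by parts gives
\begin{equation}\label{eq:energy}
\tfrac12\sum_{j\ge1}\|X_jw\|_0^2\le-\langle L_Xw,w\rangle+C\|w\|_0^2 .
\end{equation}
Fix fields $W_1,\dots,W_{N'}$ spanning $TZ$, and let $T$ now be a product of at most $k$ of them. Then
$$[T,L_X]=\sum_{j\ge1}\big(2X_j[T,X_j]+[[T,X_j],X_j]\big)+[T,X_0].$$
The operators $[T,X_j]$ and $[[T,X_j],X_j]$ have order at most $k$. By the Leibniz rule and the inequality $|X|_a|X|_b\le C|X|_0|X|_{a+b}$, their values on $v$ have $L^2$ norm at most
$$C_k\sum_{c=0}^k|X|_{k+2-c}\|v\|_c\le C'_k\big(|X|_2\|v\|_k+|X|_{k+2}\|v\|_0\big),$$
where the last inequality follows by interpolation. Put $\Theta=\|L_Xv\|_k+\|v\|_k+|X|_{k+2}\|v\|_0$. Apply \eqref{eq:energy} to $w=Tv$, writing $L_Xw=TL_Xv-[T,L_X]v$ and integrating by parts once in $\langle X_j[T,X_j]v,w\rangle$. This gives $E(w)^2\le C_k\Theta E(w)$. By \eqref{eq:sub}, summing over $T$, we get $\|v\|_{k+\delta}\le C_k\Theta$. Since $\|v\|_k\le\theta\|v\|_{k+\delta}+C_{k,\theta}\|v\|_0$ for every $\theta>0$, the term $\|v\|_k$ in $\Theta$ can be absorbed. This proves \eqref{eq:tame}.

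\emph{Step 3.} Fix an integer $d>2+\frac12\dim Z$. After shrinking the neighborhood,
\begin{equation}\label{eq:low}
\|v\|_0\le C\|\hat L_Xv\|_d .
\end{equation}
Otherwise there are $X^i\to X^\circ$ in $C^\infty$ and $v_i$ with $\|v_i\|_0=1$ and $\|\hat L_{X^i}v_i\|_d\to0$. By \eqref{eq:tame}, a subsequence converges in $C^2$ to some $v\ne0$ with $L_{X^\circ}v=-\int v$. Evaluating at a maximum and at a minimum of $v$ shows that $\int v=0$. Bony's maximum principle \cite{Bony} states that, for bracket generating fields on a connected manifold, a $C^2$ solution of $L_{X^\circ}v=0$ attaining its maximum is constant. So $v=0$, a contradiction.

\emph{Step 4.} By \eqref{eq:tame} and \eqref{eq:low}, $\hat L_X$ is injective and
\begin{equation}\label{eq:inverse}
\|v\|_k\le C_k\big(\|\hat L_Xv\|_k+(1+|X|_{k+2})\|\hat L_Xv\|_d\big).
\end{equation}
The same arguments apply near the longer tuple $(X^\circ,0,\dots,0)$. Hence \eqref{eq:inverse} holds uniformly for $X^t=(X,tW_1,\dots,tW_{N'})$, with $X$ near $X^\circ$ and $t$ small. For $t\ne0$, $L_{X^t}$ is elliptic of index zero, so the injective operator $\hat L_{X^t}$ is onto. Given $h\in C^\infty(Z)$, the solutions of $\hat L_{X^t}v_t=h$ are bounded in every Sobolev norm as $t\to0$. A subsequence converges to a smooth solution of $\hat L_Xv=h$.

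Thus $\hat L_X$ is bijective, and \eqref{eq:inverse} is a tame estimate for its inverse. Continuity at $(X',h')$ follows from \eqref{eq:inverse} and
$$\hat L_X^{-1}h-\hat L_{X'}^{-1}h'=\hat L_X^{-1}\big(h-h'+(L_{X'}-L_X)\hat L_{X'}^{-1}h'\big).$$
So the family of inverses is smooth tame.
\end{proof}

\subsection{A holomorphic $2$-form of constant length}

\begin{proposition}\label{Prop:threefold}
Let $\Sigma$ be a K3 surface with holomorphic symplectic form $\sigma_0$, and let $\pi:Z=\mathbb{P}(T^{1,0}\Sigma)\to\Sigma$. There is a K\"ahler metric on $Z$ for which $\pi^*\sigma_0$ has constant length and the distribution orthogonal to the fibers is bracket generating.
\end{proposition}
\begin{proof}
Fix a Ricci-flat K\"ahler form $\omega_0$ on $\Sigma$ and put $\alpha=\pi^*\omega_0$. The form $\sigma_0\wedge\bar\sigma_0$ is a constant multiple of $\omega_0^2$. For any K\"ahler form $\omega$ on $Z$, $|\pi^*\sigma_0|^2\omega^3$ is a universal multiple of $\pi^*(\sigma_0\wedge\bar\sigma_0)\wedge\omega$. So we have to solve
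\begin{equation}\label{eq:goal}
\omega^3=\mathrm{const}\cdot\alpha^2\wedge\omega .
\end{equation}

\emph{Step 1: the initial data.} Let $\tau$ be the curvature form of the induced metric on $\mathcal{O}_Z(1)$. Locally $\tau=i\partial\bar\partial\log|w|^2$, where $w$ is a nonvanishing holomorphic section of the tautological line bundle. Over the center of a normal holomorphic frame of $T^{1,0}\Sigma$,
$$\tau=\omega_{FS}-i\sum R_{j\bar ka\bar b}\frac{w^a\bar w^b}{|w|^2}\,dz^j\wedge d\bar z^k .$$
Thus $\tau$ is positive on the fibers, and their $\tau$-orthogonal complement $\cH_0$ is the horizontal distribution of the Levi-Civita connection. The horizontal part of $\tau$ is trace-free, because $\Sigma$ is Ricci-flat. Hence
\begin{equation}\label{eq:HE}
\alpha\wedge\tau^2=0 .
\end{equation}

The metric of $\Sigma$ is real analytic and has holonomy $SU(2)$ (see \cite{Besse}). For an analytic connection, the infinitesimal holonomy algebra at each point is the whole holonomy algebra \cite[Chap.~II, Theorem 10.8]{KN}. So, at each point of the holonomy bundle, the vertical parts of iterated brackets of horizontal lifts span $\mathfrak{su}(2)$. Since $SU(2)$ acts transitively on $\mathbb{CP}^1$, the distribution $\cH_0$ is bracket generating.

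\emph{Step 2: the equation.} For $u\in C^\infty(Z)$ near $0$, put $\tau_u=\tau+dd^cu$, where $d^cu=-du\circ J$. Let $\cH_u$ be the $\tau_u$-orthogonal complement of the fibers, and let $\tau_u=\tau_u^V+\tau_u^H$ be the corresponding splitting into a vertical and a horizontal form. For $\e\in\R$ near $0$, the horizontal form $\beta=\alpha+\e\tau_u^H$ is positive on $\cH_u$. Therefore
$$\omega=\alpha+\e\tau_u=\beta+\e\tau_u^V$$
is a K\"ahler form when $\e>0$, and $\cH_u$ is orthogonal to the fibers. Define
$$P(\e,u)=\frac{3\alpha\wedge\tau_u^2+\e\tau_u^3}{\alpha^2\wedge\tau_u}\in C^\infty(Z).$$
Since $\alpha^3=0$, we have $\omega^3=(3+\e P)\,\alpha^2\wedge\omega$. So \eqref{eq:goal} holds if $P(\e,u)$ is a constant. By \eqref{eq:HE}, $P(0,0)=0$.

\emph{Step 3: the linearization.} Inserting the splitting of $\tau_u$ in the definition of $P$, we find $P\alpha^2=6\alpha\wedge\tau_u^H+3\e(\tau_u^H)^2$. Hence, at every $(\e,u)$ near $(0,0)$,
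$$\partial_uP\cdot v=\frac{dd^cv\wedge(6\alpha\wedge\tau_u+3\e\tau_u^2-P\alpha^2)}{\alpha^2\wedge\tau_u}
=\frac{6\,dd^cv\wedge\beta\wedge\tau_u^V}{\alpha^2\wedge\tau_u^V}
=\kappa\sum_{i=1}^4dd^cv(e_i,Je_i),$$
where $\kappa=3\beta^2/(2\alpha^2)>0$ and $(e_i)$ is a $\beta$-orthonormal basis of $\cH_u$.

Using a partition of unity, choose finitely many vector fields $E_j$ on $\Sigma$ such that $\sum_jE_j\otimes E_j$ is the dual metric. Identify $\cH_u$ with $\pi^*T\Sigma$, and write $\beta=\alpha(G\cdot,\cdot)$ with $G$ symmetric and positive. The sections $X_j=\kappa^{1/2}G^{-1/2}E_j$ of $\cH_u$ satisfy $\sum_jX_j\otimes X_j=\kappa\sum_ie_i\otimes e_i$. Thus
$$\partial_uP\cdot v=\sum_jdd^cv(X_j,JX_j)=\sum_j\big(X_j^2+(JX_j)^2+J[X_j,JX_j]\big)v .$$
This operator has the form $L_X$. Its vector fields are given by nonlinear differential operators in $(\e,u)$, so they are smooth tame functions of $(\e,u)$. At $(0,0)$ the $X_j$ span $\cH_0$, and Lemma \ref{Lemma:tame} applies.

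\emph{Step 4: conclusion.} Near the origin of $\R\times C^\infty(Z)$, consider the smooth tame map
$$F(\e,u)=\Big(\e,\ P(\e,u)+\int_Zu\Big),\qquad F(0,0)=(0,0),$$
where the integral refers to a fixed metric. Its derivative is $(t,v)\mapsto(t,\ t\,\partial_\e P+\hat L_Xv)$. By Lemma \ref{Lemma:tame}, it has the smooth tame family of inverses $(t,h)\mapsto(t,\hat L_X^{-1}(h-t\,\partial_\e P))$. The Nash-Moser theorem gives, for small $\e$, functions $u_\e$ with $F(\e,u_\e)=(\e,0)$ and $u_\e\to0$ in $C^\infty$ as $\e\to0$. Then $P(\e,u_\e)=-\int u_\e$ is a constant. Being bracket generating is an open condition, so $\omega=\alpha+\e\tau_{u_\e}$ has the required properties for small $\e>0$.
\end{proof}

\begin{remark}
The limiting equation $P(0,u)=\mathrm{const}$ is Kobayashi's Finsler-Einstein equation, called geodesic-Einstein in \cite{FLW}. The idea of perturbing a Hermite-Einstein metric in K\"ahler classes with small fibers goes back to Hong's work \cite{Hong} on the constant scalar curvature equation, which is elliptic.
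\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:examples}]
Let $\Sigma$ be a K3 surface of Picard number $20$, such as the Fermat quartic. The plane in $H^2(\Sigma,\R)$ spanned by the real and imaginary parts of $\sigma_0$ is the orthogonal complement of the N\'eron-Severi group, so it is rational. Multiplying $\sigma_0$ by a complex constant, we may assume that $\operatorname{Re}\sigma_0$ is integral (K3 surfaces are used for the same purpose, following V. Cort\'es, in \cite[Section 3.3]{DD}). Let
$$B=Z\times\Sigma^{p-1}\times\mathbb{CP}^{q-1},$$
with the metric of Proposition \ref{Prop:threefold} on $Z$, Ricci-flat K\"ahler metrics on the copies of $\Sigma$, and the Fubini-Study metric. The sum of the pullbacks of $\operatorname{Re}\sigma_0$ through the first $p$ factors is closed, integral and $J$-anti-invariant. It defines an aqS structure on a circle bundle over $B$.

On each of the first $p$ factors, $\ell$ has rank $4$ and constant trace. So it has a single nonzero eigenvalue there, which is constant. Scaling the metric of the factor by $t$ multiplies this eigenvalue by $t^{-2}$, and we can arrange (i). The projection of $\langle\xi\rangle\oplus\Img\psi$ to $B$ is $\cH_{u_\e}\oplus T\Sigma^{p-1}$. Since $\cH_{u_\e}$ is a proper bracket generating distribution on $Z$, (ii) follows. The last assertion follows from the splitting recalled at the end of Section \ref{Sec:review}.
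\end{proof}

\section{Riemannian curvature properties in arbitrary rank}

In this section the rank is not even assumed to be constant.

\subsection{The Cotton tensor and the $\eta$-Einstein condition}

The Cotton tensor of $(M^{2m+1},g)$ vanishes when $S=Q-\frac{s}{4m}I$ satisfies the Codazzi equation $(\nabla_XS)Y=(\nabla_YS)X$.

\begin{theorem}\label{Thm:Cotton}
An aqS manifold has vanishing Cotton tensor if and only if it is cok\"ahler with parallel Ricci tensor.
\end{theorem}
\begin{proof}
Only the direct implication needs a proof. We have $S\xi=\rho\xi$, with $\rho=r-\frac s{4m}$. Since $\xi$ is Killing, $\mathcal{L}_\xi S=0$. Therefore
$$(\nabla_\xi S)X=S\psi X-\psi SX,\qquad (\nabla_XS)\xi=d\rho(X)\xi-\rho\psi X+S\psi X .$$
Comparing vertical and horizontal parts, we see that $\rho$ is constant and $\psi Q=r\psi$.

By \eqref{eq:Ric}, $S|_\D$ projects to a symmetric operator $S^T$ commuting with $J$. For basic horizontal fields, $g((D_XS^T)Y,Z)=g((\nabla_XS)Y,Z)$ is totally symmetric. Its complexification vanishes when $Y$ and $Z$ have the same type. Among three vectors of pure type two have the same type, so $DS^T=0$. Hence $\frac{2m-1}{4m}s=\tr S=\tr S^T+\rho$ is constant, and so is $r$. Now \eqref{eq:Bochner} reads
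$$0=|D\psi|^2+2r^2+4\tr\ell^2 ,$$
and $\psi=0$. Locally $M=\R\times B$ with $DQ^T=0$, so $\nabla Q=0$.
\end{proof}

\begin{corollary}
An aqS manifold which is Einstein, locally symmetric or locally conformally flat is cok\"ahler. In the Einstein case it is Ricci-flat.
\end{corollary}

We turn to the $\eta$-Einstein condition $\Ric=\mu g+\nu\eta\otimes\eta$, where $\mu,\nu\in\R$.

\begin{theorem}\label{Thm:eta}
A non cok\"ahler aqS manifold is $\eta$-Einstein if and only if, for some $\lambda>0$, it is locally the product of an aqS manifold of constant $\xi$-sectional curvature $\lambda^2$ and a K\"ahler-Einstein manifold (possibly a point) with Einstein constant $-2\lambda^2$. In this case $\bar\nabla\psi=0$.
\end{theorem}
\begin{proof}
Such products are $\eta$-Einstein by \eqref{eq:Ric}, since the first factor is transversely Ricci-flat. Conversely, let $M$ be $\eta$-Einstein. Then $r=\mu+\nu$ is constant and $Q^T=\mu I+2\ell$. The Ricci form of $B$ is closed, so $g(J\ell\cdot,\cdot)$ is closed.

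In a unitary frame $(\zeta_a)$ of $T^{1,0}B$ we have $4g(\ell\zeta_a,\bar\zeta_b)=\sum_c\sigma_{ac}\overline{\sigma_{bc}}$. Denote covariant derivatives by commas. Using that $\sigma$ is holomorphic, and then that it is closed, we obtain
$$0=\sum_c(\sigma_{ac,d}-\sigma_{dc,a})\overline{\sigma_{bc}}=\sum_c\sigma_{ad,c}\,\overline{\sigma_{bc}} .$$
Since $\sum_c\overline{\sigma_{bc}}\,\zeta_c=-2\psi\bar\zeta_b$, this means that
\begin{equation}\label{eq:Hparallel}
D_X\psi=0\qquad\text{for all }X\in\cH:=\Img\psi .
\end{equation}

We show that $D\psi=0$. By density, we may work on an open subset of $B$ where $\psi$ has constant rank. The distribution $\E=\ker\psi$ is integrable, because $d\Psi=0$. By \eqref{eq:Hparallel}, $\cH$ is integrable with totally geodesic leaves. Each leaf $F$ is K\"ahler with a parallel holomorphic symplectic form, hence Ricci-flat.

For $X\in\cH$ and $U\in\E$, put $C_XU=-(D_UX)_\E$. The operators $C_X$ are symmetric and $C_{JX}=JC_X$, so they anticommute with $J$. The Bott connection $[X,U]_\E=D_XU+C_XU$ on $\E|_F$ is flat. The symmetric and skew-symmetric parts of its curvature give
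$$(D_XC)_Y=(D_YC)_X,\qquad R^T(X,Y)|_\E=-[C_X,C_Y]\qquad(X,Y\in\cH).$$
The first identity implies $(D_{JX}C)_{JX}=-(D_XC)_X$, so $C$ is divergence-free on $F$. Let $(e_i)$ be an orthonormal frame of $F$. Commuting derivatives and using that $F$ is Ricci-flat, we get
$$(\Delta_FC)_X=\sum_i[R^T(e_i,X)|_\E,C_{e_i}]=-\sum_i[[C_{e_i},C_X],C_{e_i}] .$$
Since $\psi$ is parallel along $F$, the function $w=\sum_j|C_{\psi e_j}|^2$ satisfies the inequality of Eells-Sampson type
\begin{equation}\label{eq:w}
\tfrac12\Delta_Fw\ge\sum_{i,j}\big|[C_{e_i},C_{\psi e_j}]\big|^2 .
\end{equation}

For $U\in\E$, the form $D_U\Psi$ vanishes on $\E\times\E$. It also vanishes on $\cH\times\cH$, by $d\Psi=0$ and \eqref{eq:Hparallel}. Moreover $(D_U\Psi)(V,X)=-g(V,C_{\psi X}U)$ for $V\in\E$ and $X\in\cH$. Hence $|D\psi|^2=2w$, and \eqref{eq:Bochner} gives $w=-\mu r-2\tr\ell^2$. This is constant along $F$, so by \eqref{eq:w} all the $C_X$ commute. But $[C_X,C_{JX}]=-2JC_X^2$. Therefore $C=0$ and $D\psi=0$.

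Lemma \ref{Lemma:Bochner}(ii) now gives $(\mu I+2\ell)\psi=0$. So the only nonzero eigenvalue of $\ell$ is $\lambda^2=-\mu/2$, and $Q^T=-2\lambda^2I$ on $\ker\ell$. The splitting recalled in Section \ref{Sec:review} completes the proof.
\end{proof}

\subsection{Complete manifolds}

The proof of the last result follows the method of Yau's Schwarz lemma \cite{Yau78}.

\begin{theorem}\label{Thm:Schwarz}
Let $M^{2m+1}$ be a complete aqS manifold with $\Ric\ge-2c\,g$, where $c\ge0$. Then all $\xi$-sectional curvatures lie in $[0,c]$. If they all equal $c$ at one point, they equal $c$ everywhere. In particular, a complete aqS manifold with $\Ric\ge0$ is cok\"ahler.
\end{theorem}
\begin{proof}
Fix an integer $k\ge1$ and let $u=\tr\ell^k$. The polynomial $T\mapsto\tr(T^tT)^k$ is convex, being a power of a Schatten norm. Lemma \ref{Lemma:Bochner}(ii) and the inequality $Q^T\ge2\ell-2cI$ give
\begin{equation}\label{eq:u}
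\Delta u\ge4k\tr(Q^T\ell^k)\ge8k\big(\tr\ell^{k+1}-cu\big)\ge8k\,u\Big(\big(\tfrac u{2m}\big)^{1/k}-c\Big).
\end{equation}
The function $w=(1+u)^{-1/(2k)}$ takes values in $(0,1]$ and satisfies
$$w\Delta w=(2k+1)|dw|^2-\frac{\Delta u}{2k(1+u)^{1+1/k}} .$$
Since $M$ is complete with Ricci curvature bounded below, the Omori-Yau principle \cite{Yau75} gives a sequence of points along which $w\to\inf w$, $|dw|\to0$ and $\liminf\Delta w\ge0$. Along it $u\to\sup u$ and $\limsup\,(1+u)^{-1-1/k}\Delta u\le0$. By \eqref{eq:u}, $\sup u$ is finite and at most $2mc^k$. Letting $k\to\infty$, we conclude that $0\le\ell\le cI$.

Finally, let $v=\tr(cI-\ell)\ge0$. For $k=1$, \eqref{eq:u} gives $\Delta v\le8\tr(\ell(cI-\ell))\le8cv$. By the strong maximum principle, $v$ vanishes identically if it vanishes at one point.
\end{proof}

\begin{remark}
The bound is attained by $H_\lambda$ with all $\lambda_a^2=c$. The case $c=0$ extends \cite[Propositions 4.18 and 4.19]{DD}, which concern compact regular manifolds and homogeneous manifolds.
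\end{remark}

\end{document}
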